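\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}
\title{Topological Sum Rules in a Uniform Magnetic Field at Two Loops\\ and at Arbitrary Field Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
We derive model-independent sum rules for the topological cumulants of QCD that hold in a uniform magnetic field of arbitrary strength, for any number of light flavors with unequal masses. The inverse topological susceptibility equals the sum of the inverse mass-weighted condensates plus a mass-independent constant, with no chiral logarithm at this order. All higher cumulants are fixed through next-to-next-to-leading order by the $\theta=0$ vacuum energy and the topological susceptibility. For weak fields we calculate the complete two-loop correction to the known one-loop sum rules and find that it contains no $\cO(p^6)$ low-energy constant.
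\end{abstract}
\maketitle

\section{Introduction}
The axial anomaly ties the distribution of topological charge in quantum chromodynamics (QCD) to the light quark masses and condensates~\cite{Crewther,DV,LS}. The cumulants of this distribution are the derivatives of the vacuum energy density, $\cF$, with respect to the vacuum angle. The lowest two,
\begin{equation}
\chi_t=\left.\frac{\partial^2\cF}{\partial\theta^2}\right|_{\theta=0},\qquad
c_4=\left.\frac{\partial^4\cF}{\partial\theta^4}\right|_{\theta=0},
\end{equation}
also determine the mass and the self-coupling of the axion~\cite{Grilli}.

A magnetic field, $H$, enhances the condensates at zero temperature~\cite{SS,Bali} and therefore changes the cumulants. Using two- and three-flavor chiral perturbation theory ($\chi$PT)~\cite{GL84,GL85} at one loop, $\cO(p^4)$, Adhikari~\cite{A1} found
\begin{equation}
\label{eq:old}
\chi_{t,H}=-\bar m^2\sum_i\frac{\langle\bar q_iq_i\rangle_H}{m_i},\qquad \frac1{\bar m}=\sum_i\frac1{m_i},
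\end{equation}
together with a similar sum rule for $c_{4,H}$. A subscript $H$ denotes the shift of a quantity from its zero-field value. The derivation requires $eH\ll(4\pi F)^2$, with $F$ the pion decay constant, and its later extensions~\cite{A2,A3} are of the same order. Brandt \textit{et al.}~\cite{Brandt} subsequently found on the lattice, at a temperature of $112$ MeV, that the relative enhancement of $\chi_t$ follows that of the light condensate up to $eH=0.8\ {\rm GeV}^2$. This is far outside the range of the derivation. Analytic results at such fields have come from the Nambu--Jona-Lasinio (NJL) model~\cite{NJL}.

At $H=0$, the $\theta$-dependent energy is known at one loop~\cite{GM,Lu} and $\chi_t$ at two loops~\cite{GV}. At $\theta=0$, the energy in a weak field is known at two loops~\cite{AS,Werbos,Hofmann,AStr}. We are not aware of a two-loop result that includes both $\theta$ and $H$, or of a model-independent sum rule with controlled corrections beyond weak fields. In this paper we obtain both. Equations~(\ref{eq:harm}), (\ref{eq:master}) and (\ref{eq:c4}) are sum rules for $\chi_t$, the $\theta$-dependent energy and $c_4$ that involve no expansion in $H$. Equation~(\ref{eq:chiS}) gives the two-loop correction to Eq.~(\ref{eq:old}) and to all higher cumulants.

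The paper is organized as follows. We first collect the exact Ward-Takahashi identities and then combine them with chiral power counting to derive the sum rules at arbitrary field. Next we carry out the two-loop calculation for $n$ flavors. We specialize to two flavors, where we make contact with lattice data, and to three flavors, where we check the calculation against a known matching relation. The last section summarizes the results and their limits.

\section{Ward-Takahashi Identities}
We consider Euclidean QCD at zero temperature and infinite volume, with $n\geq2$ light flavors of masses $m_i>0$ and charges $e_i$. The field is external and points in the 3-direction. Let $E(s,\rho)$ be the vacuum energy density with mass term $\sum_i\bar q_i(s_i+i\gamma_5\rho_i)q_i$ and no $\theta$-term. The electromagnetic anomaly is proportional to $\mathbf E\cdot\mathbf H$ and vanishes, so axial rotations of the individual flavors give
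\begin{equation}
\label{eq:rot}
\cF(\theta,m)=E(s,\rho),\qquad s_i+i\rho_i=m_ie^{i\phi_i},\qquad \sum_i\phi_i=\theta ,
\end{equation}
for any division of $\theta$ among the flavors. The dependence on $H$ is implicit. Parity makes $E$ even in $\rho$. We define
\begin{equation}
\cF_0(m)=\cF(0,m),\qquad
\sigma_i=-m_i\frac{\partial\cF_0}{\partial m_i}=-m_i\langle\bar q_iq_i\rangle,\qquad
\frac1{\bar\sigma}=\sum_i\frac1{\sigma_i}.
\end{equation}
We also need the pseudoscalar susceptibility in a flavor direction $v$, defined by $E(s,\lambda v)=\cF_0(s)-\tfrac12\lambda^2K_v(s)+\cO(\lambda^4)$. In Eq.~(\ref{eq:rot}) we have $m_i=s_i+\rho_i^2/2s_i+\dots$ and $\theta=\sum_i\rho_i/s_i+\dots$, so that
\begin{equation}
\label{eq:WT}
K_v(s)=\sum_i\frac{v_i^2\,\sigma_i(s)}{s_i^2}-\chi_t(s)\Big(\sum_i\frac{v_i}{s_i}\Big)^2 .
\end{equation}
This is the standard anomalous identity~\cite{Crewther}. Two choices of $v$ will be useful:
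\begin{align}
\label{eq:WTh}
v_i=m_i/\sigma_i:&\qquad \chi_t=\bar\sigma-\bar\sigma^2K_v,\\
\label{eq:WTs}
v_i=1:&\qquad \chi_t=-\bar m^2\sum_i\frac{\langle\bar q_iq_i\rangle}{m_i}-\bar m^2\chi_S .
\end{align}
Here $\chi_S$ is $K_v$ for the flavor-singlet density, a choice also used in Ref.~\cite{KMT}. Thus Eq.~(\ref{eq:old}) is the statement that $\chi_{S,H}=0$ at one loop.

\section{Sum Rules at Arbitrary Magnetic Field}
We treat two low-energy expansions together. In both, the quark masses count as $p^2$, and $\cO(p^k)$ includes powers of chiral logarithms. The \emph{weak-field} expansion is ordinary $\chi$PT, with $eH=\cO(p^2)$ and a Goldstone field $U\in SU(n)$.

In the \emph{fixed-field} expansion, $H$ is arbitrary and counts as $p^0$~\cite{MS,Brauner}. The field leaves intact the non-anomalous chiral transformations that do not mix different charges. We assume that the massless theory has a homogeneous, parity-invariant vacuum in which all condensates, $b_i(H)=-\langle\bar q_iq_i\rangle_{m=0}$, are positive and break this group to its vector subgroup. We also assume that the resulting Goldstone bosons are the only gapless states and have non-zero velocities. Then $U$ is unitary and block diagonal, with one block for each charge, and $\det U=1$. The low-energy constants are functions of $H$, and $p$ must be small compared with the gap to all other states, including the charged mesons. Rotations in the 12- and 34-planes forbid terms with an odd number of derivatives.

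In either expansion there is one invariant linear in the masses for each block of $U$, and parity makes its coefficient real. The leading Lagrangian is therefore
\begin{equation}
\label{eq:L2}
\mathcal L_2=\mathcal L_{\rm kin}-\sum_ib_i\,{\rm Re}\left[(s_i-i\rho_i)U_{ii}\right],
\end{equation}
where $b_i=F^2B$ in the weak-field expansion. The two-derivative part, $\mathcal L_{\rm kin}$, is independent of $s$ and $\rho$, and we will not need its form.

We use the freedom in Eq.~(\ref{eq:rot}) to align the vacuum with $U=1$, as in Ref.~\cite{Baluni}. We take
\begin{equation}
\label{eq:align}
\rho_i=\lambda v_i,\qquad v_ib_i=1+\cO(p^2),\qquad \lambda=\cO(p^2),
\end{equation}
with positive $s_i=\cO(p^2)$, and assign the $\cO(p^2)$ remainder in $v_ib_i$ to the higher-order Lagrangian. With $U=e^{iy}$, the mass term in Eq.~(\ref{eq:L2}) becomes
\begin{equation}
\label{eq:mass}
-\sum_ib_is_i(\cos y)_{ii}-\lambda\Tr\sin y .
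\end{equation}
Since $\Tr y=0$, the last term begins at order $y^3$. The propagators are therefore those of the $\theta=0$ theory with masses $s_i$, and $\lambda$ appears only in vertices.

Consider a connected vacuum graph, one-particle reducible or not, with $L$ loops and $I$ lines. Let vertex $V$ have chiral dimension $d_V$, $N_V$ legs and $r_V$ powers of $\lambda$, so that $d_V\geq2r_V$. The graph is of order $p^\nu$ with~\cite{Weinberg}
\begin{equation}
\label{eq:count}
\nu=4L-2I+\sum_Vd_V=4+\sum_V\omega_V,\qquad \omega_V=N_V+d_V-4 ,
\end{equation}
where we used $L=I+1-\sum_V1$ and $2I=\sum_VN_V$. Every vertex with at least one leg satisfies
\begin{equation}
\label{eq:omega}
\omega_V\geq\max(1,r_V),
\end{equation}
as we verify case by case.
\begin{itemize}
\item For $r_V\leq1$, either $d_V=2$ and $N_V\geq3$ by Eq.~(\ref{eq:mass}), or $d_V\geq4$ and $N_V\geq1$. In both cases $\omega_V\geq1$.
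\item For $r_V=2$ and $d_V=4$, the vertex has no derivatives. Parity, $(y,\lambda)\to(-y,-\lambda)$, then makes $N_V$ even, so $\omega_V\geq2$. For $r_V=2$ and $d_V\geq6$ we have $\omega_V\geq3$.
\item For $r_V\geq3$ we have $\omega_V\geq2r_V-3\geq r_V$.
\end{itemize}
A graph of order $\lambda^r$ thus has $\nu\geq4+r$, unless it is a single vertex without legs, which has $\nu=d_V\geq2r$. Only even $r$ occurs, and $r\geq4$ gives $\nu\geq8$ in both cases. For $r=2$, the only graph with $\nu<6$ is the $d_V=4$ vertex without legs, which is $\lambda^2$ times a mass-independent constant. We conclude that
\begin{align}
\label{eq:key}
E(s,\lambda v)&=\cF_0(s)-\tfrac12\lambda^2K_v(s)+\cO(p^8),\\
\label{eq:kappa}
K_v(s)&=\kappa(H)+\cO(p^2),
\end{align}
where $\kappa$ does not depend on the light quark masses. In the weak-field expansion it does not depend on $H$ either.

Since $\sigma_i=m_ib_i[1+\cO(p^2)]$, the choice $v_i=m_i/\sigma_i$ satisfies Eq.~(\ref{eq:align}). Equations~(\ref{eq:WTh}) and (\ref{eq:kappa}) then give the sum rule for the topological susceptibility,
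\begin{equation}
\label{eq:harm}
\frac1{\chi_t}=-\sum_i\frac{1}{m_i\langle\bar q_iq_i\rangle}+\kappa(H)+\cO(p^2).
\end{equation}
The condensates are the full ones, at the actual masses and field. The first term is $\cO(p^{-2})$, so the remainder is of relative order $p^4$. Both $\chi_t$ and the condensates contain chiral logarithms at relative order $p^2$, and these cancel in Eq.~(\ref{eq:harm}) for every $H$. The contact term $c\sum_im_i^2$ in $\cF$, which makes the condensates scheme dependent, is compensated by a shift of $\kappa$ by $-2c\sum_ib_i^{-2}$.

A sum of inverse condensates is familiar at $H=0$~\cite{DV,LS,Shore,MaoChiu}, and it appears in the NJL model at $H\neq0$~\cite{NJL}. The new content of Eq.~(\ref{eq:harm}) is its validity in QCD at any field, with the stated remainder. It also shows that the linear rule of Eq.~(\ref{eq:old}) does not extend to strong fields. At leading order that rule gives $\chi_t=\bar m^2\sum_ib_i/m_i$, while the Cauchy-Schwarz inequality gives
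\begin{equation}
\chi_t=\Big(\sum_i\frac1{m_ib_i}\Big)^{-1}\leq\bar m^2\sum_i\frac{b_i}{m_i},
\end{equation}
with equality only if all $b_i$ coincide.

The same choice of $v$ determines the $\theta$-dependence. We fix the angles by
\begin{equation}
\label{eq:angles}
\sigma_i(m)\sin\phi_i=\lambda,\qquad\sum_i\phi_i=\theta,\qquad s_i=m_i\cos\phi_i ,
\end{equation}
taking the solution that vanishes at $\theta=0$. Since $\lambda v_i/s_i=\tan\phi_i$, inserting Eq.~(\ref{eq:WT}) into Eq.~(\ref{eq:key}) yields
\begin{equation}
\label{eq:master}
\cF(\theta,m)=\cF_0(s)-\frac12\sum_i\sigma_i(s)\tan^2\phi_i+\frac12\chi_t(s)\Big(\sum_i\tan\phi_i\Big)^2+\cO(p^8).
\end{equation}
This holds as long as the solution describes the ground state and all $s_i$ are positive. That range includes a neighborhood of $\theta=0$. Every cumulant is therefore fixed, through next-to-next-to-leading order and at any field, by the mass dependence of $\cF_0$ and $\chi_t$. The appearance of the masses $m_i\cos\phi_i$ generalizes a feature of the one-loop results~\cite{GM,Lu,A1}.

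To extract the fourth cumulant we define
\begin{equation}
w_i=\frac{\bar\sigma}{\sigma_i},\qquad W=\sum_iw_i^3,\qquad \cD=\sum_iw_i^2\,m_i\frac{\partial}{\partial m_i},
\end{equation}
and write $\sin\phi_i=w_i\tau$. Then $\theta=\tau+W\tau^3/6+\dots$ and $\log(s_i/m_i)=-w_i^2\tau^2/2-w_i^4\tau^4/4+\dots$. We use $\sum_iw_i^2\sigma_i=\bar\sigma$, $\sum_iw_i^4\sigma_i=W\bar\sigma$ and $\sum_iw_i^2\cD\sigma_i=\cD\bar\sigma$. Through order $\tau^4$, the three terms of Eq.~(\ref{eq:master}) are
\begin{align}
\nonumber
\cF_0(m)+{}&\tfrac12\bar\sigma\tau^2+\left(\tfrac14W\bar\sigma-\tfrac18\cD\bar\sigma\right)\tau^4,\\
\nonumber
-{}&\tfrac12\bar\sigma\tau^2-\left(\tfrac12W\bar\sigma-\tfrac14\cD\bar\sigma\right)\tau^4,\\
&\tfrac12\chi_t\tau^2+\left(\tfrac12W\chi_t-\tfrac14\cD\chi_t\right)\tau^4 .
\end{align}
Adding them and substituting $\tau^2=\theta^2-W\theta^4/3+\dots$, we find the sum rule
\begin{equation}
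\label{eq:c4}
c_4=W(8\chi_t-6\bar\sigma)+3\cD(\bar\sigma-2\chi_t)+\cO(p^8).
\end{equation}
It contains no low-energy constant. It simplifies if we drop one order. The difference $\delta=\bar\sigma-\chi_t$ enters as $(3\cD-6W)\delta$. Since $\delta=\kappa\bar\sigma^2+\cO(p^6)$ and $\cD\bar\sigma=W\bar\sigma+\cO(p^4)$, this combination is $\cO(p^6)$, and
\begin{equation}
c_4=(2W-3\cD)\chi_t+\cO(p^6).
\end{equation}
At leading order, $c_4=-W\chi_t$ for every $H$.

\section{$n$-flavor $\chi$PT at Two Loops}
In the weak-field expansion all $b_i$ are equal, and we may use the singlet direction in Eq.~(\ref{eq:key}). This gives
\begin{equation}
\label{eq:weak}
\cF_H(\theta,m)=\cF_{0,H}(s)-\tfrac12\rho^2\chi_{S,H}(s)+\cO(p^8),\qquad
s_i=\sqrt{m_i^2-\rho^2},\qquad\sum_i\arcsin\frac{\rho}{m_i}=\theta .
\end{equation}
The second derivative with respect to $\theta$ reproduces Eq.~(\ref{eq:WTs}). For the fourth derivative we need $\rho^2=\bar m^2\theta^2-\bar m^5S_3\theta^4/3+\dots$, with $S_3=\sum_im_i^{-3}$. In terms of the scalar susceptibilities $\chi_{ij}=\partial^2\cF_0/\partial m_i\partial m_j$,
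\begin{align}
\nonumber
c_{4,H}={}&\sum_i\Big(\frac{4\bar m^5S_3}{m_i}-\frac{3\bar m^4}{m_i^3}\Big)\langle\bar q_iq_i\rangle_H+3\bar m^4\sum_{i,j}\frac{\chi_{ij,H}}{m_im_j}\\
\label{eq:c4weak}
&+4\bar m^5S_3\,\chi_{S,H}+6\bar m^4\sum_i\frac1{m_i}\frac{\partial\chi_{S,H}}{\partial m_i}+\cO(p^8).
\end{align}
The single function $\chi_{S,H}$ thus contains the two-loop correction to the sum rules for all cumulants. We now calculate it at masses $m_i$.

We write $U=\exp(i\sqrt2\Phi/F)$ and $\chi=X+i\varpi$, with $X_i=2Bm_i$ and $\varpi=2B\rho$. The quadratic Lagrangian is $\tfrac12\Tr(D_\mu\Phi D_\mu\Phi+X\Phi^2)$. For $i\neq j$, the complex field $\Phi_{ij}$ has $M_{ij}^2=B(m_i+m_j)$ and feels the field $h=|(e_i-e_j)H|$. Apart from the Schwinger phase, its propagator is~\cite{Schwinger}
\begin{equation}
\label{eq:G}
G(x)=\int_0^\infty\frac{dt}{(4\pi t)^2}\frac{ht}{\sinh ht}\exp\Big[-M^2t-\frac{x_\parallel^2}{4t}-\frac{hx_\perp^2}{4}\coth ht\Big].
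\end{equation}
We denote its $h=0$ limit by $G^0$. The shift at coincident points is
\begin{equation}
\Delta=\lim_{x\to0}(G-G^0)=\frac{h}{(4\pi)^2}\int_0^\infty\frac{dz}{z^2}\,e^{-M^2z/h}\Big(\frac z{\sinh z}-1\Big).
\end{equation}
The diagonal fields are neutral. We expand them in mass eigenstates, $\Phi_{ii}=\sum_aO_{ia}\varphi_a$, with masses $M_a$ and propagators $G_a$. Tracelessness gives $\sum_aO_{ia}O_{ja}=\delta_{ij}-1/n$. Their propagator matrix in momentum space is
\begin{equation}
\label{eq:D}
D_{ij}(k)=a_i\delta_{ij}-\frac{a_ia_j}{\sum_la_l},\qquad a_i=\frac1{k^2+X_i}.
\end{equation}

By Eqs.~(\ref{eq:count}) and (\ref{eq:omega}), a graph of order $\rho^2$ with $\nu=6$ has either two vertices with $r_V=\omega_V=1$ or one vertex with $r_V=\omega_V=2$, and no other vertex. In particular, the Wess-Zumino-Witten term does not enter. The vertices with $d_V=6$ and no legs are proportional to $\varpi^2X$ and independent of $H$, since a term $\varpi^2H^2$ has dimension eight. The remaining vertices come from Eq.~(\ref{eq:mass}) and from the following terms of the Euclidean $\cO(p^4)$ Lagrangian~\cite{GL85}:
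\begin{equation}
-L_7\left[\Tr(\chi^\dagger U-\chi U^\dagger)\right]^2-L_8\Tr(\chi^\dagger U\chi^\dagger U+\chi U^\dagger\chi U^\dagger).
\end{equation}
The $\varpi$-dependent parts of the $L_4$, $L_5$ and $L_6$ terms have at least three legs and do not contribute. Expanding in $\Phi$, we obtain
\begin{equation}
\label{eq:vert}
\mathcal L_{\rm int}=\frac{\varpi}{\sqrt2F}\Big[\frac13\Tr\Phi^3-16\ell\,\Tr X\Phi\Big]-\frac{8\ell\varpi^2}{F^2}\Tr\Phi^2,\qquad \ell=nL_7+L_8 .
\end{equation}
With $T_i=\langle(\Phi^2)_{ii}\rangle$, normal ordering turns the bracket into $\tfrac13\,{:}\Tr\Phi^3{:}+\sum_iJ_i\Phi_{ii}$, where $J_i=T_i-16\ell X_i$. Second-order perturbation theory then gives, up to $H$-independent contact terms,
\begin{equation}
\label{eq:bare}
\chi_S=\frac{2B^2}{F^2}\Big[32\ell\sum_iT_i+\sum_{i,j}J_iD_{ij}(k=0)J_j+S\Big],
\end{equation}
where $S$ is the integrated two-point function of $\tfrac13\,{:}\Tr\Phi^3{:}$. From
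\begin{equation}
\frac13\Tr\Phi^3=\frac13\sum_i\Phi_{ii}^3+\sum_{i<j}(\Phi_{ii}+\Phi_{jj})|\Phi_{ij}|^2+\sum_{i<j<k}(\Phi_{ij}\Phi_{jk}\Phi_{ki}+{\rm c.c.})
\end{equation}
we read off its $H$-dependent part, a sum of sunset graphs:
\begin{equation}
\label{eq:S}
S_H=\int d^dx\Big[\sum_{i<j}\sum_a(O_{ia}+O_{ja})^2G_aG_{ij}^2+2\sum_{i<j<k}G_{ij}G_{jk}G_{ki}\Big]_H .
\end{equation}
The Schwinger phases cancel because the charges of the three lines add up to zero.

We renormalize in $d=4-2\epsilon$ dimensions with the conventions of Ref.~\cite{GL85}. Let $R=-\mu^{-2\epsilon}(1/\epsilon+\log4\pi-\gamma_E+1)/(32\pi^2)$ and $\xi=\log(M^2/\mu^2)/(4\pi)^2$. Then
\begin{equation}
G^0(0)=M^2(2R+\xi),\qquad\int d^dx\,G_1^0G_2^0=-2R+\cB_{12},\qquad
\cB_{12}=-\frac{M_1^2\xi_1-M_2^2\xi_2}{M_1^2-M_2^2},
\end{equation}
and $\ell=\ell^r+(n^2-4)R/(16n)$~\cite{GL85,BL}. Equation~(\ref{eq:G}) implies $G-G^0=\Delta+\cO(x^2\log x^2)$. The shift of a sunset with lines $1,2,3$ is therefore $-2R(\Delta_1+\Delta_2+\Delta_3)+\cS(1,2,3)$, where
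\begin{equation}
\label{eq:sun}
\cS(1,2,3)=\sum_{\rm cyclic}\Delta_1\cB_{23}+\int d^4x\Big[G_1G_2G_3-G_1^0G_2^0G_3^0-\sum_{\rm cyclic}\Delta_1G_2^0G_3^0\Big].
\end{equation}
The integrand is $\cO(x^{-2}\log x^2)$ at the origin and decays exponentially, so the integral converges.

The poles cancel as follows. We have $\sum_a(O_{ia}+O_{ja})^2=2-4/n$, and each pair $i<j$ belongs to $n-2$ triples. The pole multiplying $\Delta_{ij}$ in Eq.~(\ref{eq:S}) is thus
\begin{equation}
-2R\left[2(2-4/n)+2(n-2)\right]=-4R\,\frac{n^2-4}{n}.
\end{equation}
This cancels the pole of $32\ell\sum_iT_{i,H}=64\ell\sum_{i<j}\Delta_{ij}$. The cancellation takes place with $\Delta_{ij}$ in $d$ dimensions, so it leaves no finite remainder.

Up to flavor-independent terms, the pole of $T_i$ receives $(n-2)RX_i$ from the off-diagonal fields. It receives $2(1-2/n)RX_i$ from the large-$k$ expansion of Eq.~(\ref{eq:D}). The sum, $(n^2-4)RX_i/n$, cancels the pole of $16\ell X_i$ in $J_i$. Flavor-independent terms drop out because
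\begin{equation}
\sum_{i,j}J_iD_{ij}(0)J_j=\frac{\bar m}{2B}\sum_{i<j}\frac{(J_i-J_j)^2}{m_im_j}.
\end{equation}
We may thus replace $J_i$ by $J_i^r+T_{i,H}$, where
\begin{equation}
J_i^r=\sum_{j\neq i}M_{ij}^2\xi_{ij}+\sum_aO_{ia}^2M_a^2\xi_a-32\ell^rBm_i,\qquad T_{i,H}=\sum_{j\neq i}\Delta_{ij}.
\end{equation}
Collecting the finite terms, we arrive at
\begin{align}
\nonumber
\chi_{S,H}=\frac{2B^2}{F^2}\Bigg\{&64\ell^r\sum_{i<j}\Delta_{ij}+\sum_{i<j}\sum_a(O_{ia}+O_{ja})^2\,\cS(ij,ij,a)+2\sum_{i<j<k}\cS(ij,jk,ki)\\
\label{eq:chiS}
&+\frac{\bar m}{2B}\sum_{i<j}\frac{(T_{i,H}-T_{j,H})\,(T_{i,H}-T_{j,H}+2J_i^r-2J_j^r)}{m_im_j}\Bigg\}+\cO(p^4).
\end{align}
The result is independent of $\mu$ and holds for arbitrary charges, quark mass ratios and ratios $eH/M^2$. Its only input beyond leading order is $nL_7+L_8^r$. All $\cO(p^6)$ constants in the cumulant shifts are absorbed into the condensates and scalar susceptibilities.

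\section{Two-flavor $\chi$PT}
For $n=2$ we have $O_{ua}=-O_{da}$ and $T_{u,H}=T_{d,H}$, so only the first term of Eq.~(\ref{eq:chiS}) survives. In the notation of Ref.~\cite{GL84}, $\ell=-l_7/8$, and
\begin{equation}
\label{eq:chiS2}
\chi_{S,H}=-\frac{16\,l_7B^2}{F^2}\,\Delta_\pi .
\end{equation}
The one-loop shift of either condensate is $B\Delta_\pi$. The two-loop sum rule therefore takes the form
\begin{equation}
\label{eq:2f}
\chi_{t,H}=-\bar m^2\Big(\frac{\langle\bar uu\rangle_H}{m_u}+\frac{\langle\bar dd\rangle_H}{m_d}\Big)\Big(1-\frac{16\,l_7B\bar m}{F^2}\Big)+\cO(p^8).
\end{equation}
The correction factor is independent of $H$ and is present even for equal masses. For $M_\pi=135$ MeV, $F=86$ MeV and $z=m_u/m_d=0.46$ it is $1-8.5\,l_7$. This is a reduction of about $4\%$ for $l_7\approx5\times10^{-3}$~\cite{GL84}.

At stronger fields we use Eq.~(\ref{eq:harm}), with the strange quark absorbed into $b_i$ and $\kappa$. In terms of the condensate ratios $R_i=\langle\bar q_iq_i\rangle(H)/\langle\bar q_iq_i\rangle(0)$,
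\begin{equation}
\label{eq:ratio}
\frac{\chi_t(H)}{\chi_t(0)}=\frac{1+z}{1/R_u+z/R_d}\left[1+\cO(p^2)\right].
\end{equation}
For equal masses this is the harmonic mean of $R_u$ and $R_d$. It differs from the arithmetic mean only at second order in $R_u-R_d$.

At $eH=0.8\ {\rm GeV}^2$ and zero temperature, Table~I of Ref.~\cite{Bali} gives $(R_u+R_d)/2=1.90(3)$ and $R_u-R_d=0.67(3)$. The harmonic mean is $1.84$, only $3\%$ below the arithmetic one. The tracking of $\chi_t$ by the condensate, observed at low temperature in Ref.~\cite{Brandt}, is therefore expected well beyond weak fields.

For $z=0.46$, the same data give $\chi_t(H)/\chi_t(0)=1.97$, and $-c_4/\chi_t=W$ falls from $0.35$ at $H=0$ to $0.28$. Unequal quark masses thus raise the enhancement by about $7\%$ relative to $m_u=m_d$. These are leading-order numbers. They omit $\kappa(H)$ and the $\cO(p^2)$ effects of the quark masses and of the normalization of Ref.~\cite{Bali} on $R_i$.

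\section{Three-flavor $\chi$PT}
For $n=3$ with physical charges, the sunsets and the meson poles both contribute. When $m_u=m_d$, the neutral eigenvectors are $(1,-1,0)/\sqrt2$ and $(1,1,-2)/\sqrt6$, and Eq.~(\ref{eq:chiS}) becomes
\begin{align}
\nonumber
\chi_{S,H}=\frac{2B^2}{F^2}\Big\{&64\ell^r(\Delta_\pi+\Delta_K)+\frac{\Delta_K^2}{2M_\pi^2}+\frac{(2\Delta_\pi-\Delta_K)(2\Delta_\pi-\Delta_K+4J)}{6M_\eta^2}\\
\label{eq:chiS3}
&+\tfrac23\cS(\pi^+,\pi^-,\eta)+\tfrac12\cS(K^+,K^-,\pi^0)+\tfrac16\cS(K^+,K^-,\eta)+2\cS(\pi^+,K^-,K^0)\Big\},
\end{align}
where $\ell^r=3L_7+L_8^r$ and
\begin{equation}
J=J_u^r-J_s^r=\tfrac32M_\pi^2\xi_\pi-M_K^2\xi_K-\tfrac12M_\eta^2\xi_\eta+32\ell^r(M_K^2-M_\pi^2).
\end{equation}
The term $\Delta_K^2/2M_\pi^2$ is the $\pi^0$ pole generated by the splitting of the up and down condensates. It is the weak-field onset of the difference between the harmonic and arithmetic means.

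The limit of a heavy strange quark provides an independent test. For $M_\pi^2,\,eH\ll M_K^2$, both $\Delta_K$ and the integrals in Eq.~(\ref{eq:sun}) are suppressed. We have $\cS(\pi^+,\pi^-,\eta)\to-2\xi_\eta\Delta_\pi$ and $\cS(\pi^+,K^-,K^0)\to-[\xi_K+1/(4\pi)^2]\Delta_\pi$, while $J/M_\eta^2\to24\ell^r-\tfrac34\xi_K-\tfrac12\xi_\eta$. Hence
\begin{equation}
\chi_{S,H}\to\frac{2B^2}{F^2}\Big[96\ell^r-2\xi_\eta-3\xi_K-\frac2{(4\pi)^2}\Big]\Delta_\pi .
\end{equation}
The two- and three-flavor theories must give the same $\chi_{t,H}$. We label two-flavor quantities by a subscript 2 and use $\bar m^2=\bar m_2^2(1-2\bar m_2/m_s+\dots)$ in Eq.~(\ref{eq:WTs}). Comparison with Eq.~(\ref{eq:chiS2}) requires
\begin{equation}
\frac{16\,l_7B_2^2}{F_2^2}=\frac{2B_2}{m_s}-\frac{\chi_{S,H}}{\Delta_\pi}.
\end{equation}
Inserting the one-loop relation~\cite{GL85}
\begin{equation}
\frac{F_2^2}{B_2}=\frac{F^2}{B}+m_s\left[32(L_4^r-L_6^r)-\xi_K+\tfrac29\xi_\eta\right],
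\end{equation}
we obtain
\begin{equation}
l_7=\frac{F^2}{8Bm_s}+4(L_4^r-L_6^r-9L_7-3L_8^r)+\frac5{18}\xi_\eta+\frac14\xi_K+\frac1{64\pi^2}.
\end{equation}
This is the matching relation for $l_7$ of Gasser and Leutwyler~\cite{GL85}, including its constant term. The check involves the tadpole, the $\eta$ pole and the two sunsets with a charged pion.

Finally, we compare Eq.~(\ref{eq:c4weak}) with the known three-flavor sum rule for $c_{4,H}$, allowing unequal masses. At one loop, $\cF_{0,H}$ is a function of $m_u+m_d$ plus a function of $m_u+m_s$, and $\chi_{S,H}=0$. This gives
\begin{equation}
\label{eq:c43}
c_{4,H}=\bar m^4\sum_{q=d,s}\Big[\frac{\bar m}{\bar m_{uq}}\Big(\frac1{m_u^3}+\frac1{m_q^3}\Big)\langle\bar qq\rangle_H+3\Big(\frac1{m_u}+\frac1{m_q}\Big)^2\chi_{qq,H}\Big]+\cO(p^6),
\end{equation}
where
\begin{equation}
\frac1{\bar m_{uq}}=\frac{4S_3}{m_u^{-2}-m_u^{-1}m_q^{-1}+m_q^{-2}}-\frac3{\bar m}
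\end{equation}
defines the same mass as in Refs.~\cite{A1,A3}. In those papers the factor $\bar m/\bar m_{uq}$ multiplies the second term instead of the first. The two versions agree for degenerate quarks and for $m_s\to\infty$. For other masses, Eq.~(\ref{eq:c43}) corrects the earlier formula.

\section{Conclusion}
We have extended the sum rules between topological cumulants and quark condensates in a magnetic field in two directions. At arbitrary field strength, the rule that survives is the harmonic one, Eq.~(\ref{eq:harm}), whose first correction is a mass-independent constant. The higher cumulants then follow from Eq.~(\ref{eq:master}) through next-to-next-to-leading order. At weak fields, the first violation of the one-loop sum rules is given for any number of flavors by Eq.~(\ref{eq:chiS}), in terms of a single $\cO(p^4)$ coupling.

These results are expansions in the light quark masses at zero temperature. At strong fields they rest on the pattern of symmetry breaking stated above, and they do not determine $b_i(H)$ or $\kappa(H)$. Lattice QCD can supply these functions and test the sum rules with simulations at $\theta=0$. Equation~(\ref{eq:harm}) predicts that $1/\chi_t-1/\bar\sigma$ has a finite chiral limit at each field, and Eq.~(\ref{eq:c4}) is a test with no free parameter.

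\end{document}
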